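\documentclass[a4paper,12pt]{article}
\usepackage{a4,amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\hx}{\hat{\xi}}
\newcommand{\CY}{\mathbb{P}^4_{[1,1,1,6,9]}}

\title{De Sitter Minima at Exponentially Large Volume\\ without an Uplift Sector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\large Summary}\end{center}

The large volume scenario of IIB string theory fixes the K\"ahler moduli in an
AdS minimum, and a separate sector is then added to make the vacuum energy
positive. We show that this sector can be dispensed with. If the small cycle
carries two gaugino condensates, the $\alpha'$-corrected F-term potential of the
K\"ahler moduli has Minkowski and de Sitter minima at exponentially large volume,
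with $W_0$ of order one. Two K\"ahler moduli are enough. We prove this for the
untruncated potential, allowing further blow-up moduli, local corrections to the
K\"ahler potential and logarithmic redefinitions of the moduli. We also give
solutions in closed form and compute the moduli masses. In the two-modulus model
the condensates must have a relative phase other than $0$ or $\pi$: we prove that
otherwise every de Sitter stationary point of the leading potential is unstable.
All results are statements about the four-dimensional effective theory.

\section{Introduction and Motivation}

The central result of Conlon's thesis \cite{thesis}, based on \cite{BBCQ,CQS}, is
the large volume scenario (LVS). The $\alpha'^3$ correction to the K\"ahler
potential competes with a nonperturbative superpotential on a small cycle, and
the outcome is a non-supersymmetric minimum with $\ln \V \propto 1/g_s$, for an
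untuned flux superpotential $W_0$. The range of geometries for which this works
was studied further in \cite{CCQ,AACQS}.

The LVS minimum has negative energy. To reach de Sitter space one adds
anti-branes \cite{KKLT}, T-branes \cite{CQV}, dilaton-dependent effects at a
singularity \cite{CMQB} or complex structure F-terms \cite{GMVW}. The added term
falls more slowly than $\V^{-3}$, so an exponentially large volume requires its
coefficient to be exponentially small. For anti-branes and T-branes this has been
argued to limit the volume severely and to endanger control over corrections
\cite{Junghans1,GHSV,Junghans2}.

It would therefore be better to obtain the positive energy from the K\"ahler
moduli themselves. Two such mechanisms are known. K\"ahler uplifting
\cite{BB,Westphal,RW,LRVW,STW} uses condensates on the large cycle. The volume
then grows only as a power of the gauge ranks and of $\ln (1/|W_0|)$, and the
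hierarchy of the LVS is lost. The mechanism of Rummel and Sumitomo
\cite{RS,BRSV}, which is the closest to ours, keeps the exponentially large
volume. It needs at least three K\"ahler moduli, together with a D-term that ties
two small cycles to each other. These extra ingredients were introduced because,
according to \cite{RS}, a racetrack on the single small cycle of a two-modulus
model has no stable de Sitter vacuum in the LVS.

In this paper we show that it does. The statement of \cite{RS} is correct when the
two condensates have a real ratio, and we prove it in that case. It fails once
the phases and the axion are allowed to be general.

The reason is simple. After the small modulus $T_s = \tau_s + i\theta_s$ is
integrated out, the LVS potential is approximately proportional to
\be
\label{idea}
\frac{1}{\V^3}\left( \frac{\hx}{2} - \lambda\, \tau_s(\V)^{3/2} \right).
\ee
With one condensate, $\tau_s$ grows as $\ln \V$. The bracket changes sign and the
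minimum is AdS. With two condensates, $T_s$ follows a curve in the complex plane
as $\V$ varies, and this curve can turn round, so that $\tau_s(\V)$ has a local
maximum. If the bracket is small and positive there, the potential has a de
Sitter minimum nearby.

The racetrack itself is an old idea \cite{Krasnikov}, and racetracks on the small
cycle have been used in the LVS for other purposes \cite{BMP,CPT}. To our
knowledge the de Sitter minima described here are new.

Section \ref{secPot} sets up the potential. Section \ref{secMain} proves that the
minima exist, first in general and then in closed form for $\CY$. Section
\ref{secNoGo} shows that the ingredients used are necessary. The remaining
sections discuss the spectrum, the assumptions made and the relation to other
constructions.

\section{The Scalar Potential}
\label{secPot}

As in \cite{thesis} we regard the dilaton and complex structure moduli as fixed
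by fluxes, and treat $g_s$, $W_0$ and the nonperturbative prefactors as
parameters. We set $M_P=1$ and drop the constant factor $e^{\K_{cs}}$. The model is
\begin{align}
\label{K}
\K &= -2\ln \V, \qquad \V = \V_b - \sum_i f_i(\sigma_i) + \frac{\hx}{2},
\qquad \sigma_i = \tau_i - \alpha_i \ln \V_b, \\
\label{W}
W &= W_0 + A e^{-aT_s} + B e^{-bT_s} + \sum_j A_j e^{-a_j T_j}, \qquad 0<a<b .
\end{align}
Here $\tau_i = \re T_i$ are the blow-up moduli. The index $i$ runs over $s$ and
over any number (possibly zero) of further blow-ups $j$, and we put $a_s = a$. The
bulk volume $\V_b$ is homogeneous of degree $3/2$ in the large moduli, and its
Hessian has the usual signature $(+,-,\ldots,-)$. The $\alpha'^3$ correction
\cite{BBHL} is
\[
\hx = \xi g_s^{-3/2}, \qquad \xi = -\frac{\chi\,\zeta(3)}{2(2\pi)^3},
\]
and we have included it in the definition of $\V$. The constants $W_0$, $A$, $B$
and $A_j$ are complex and nonzero.

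The Swiss cheese geometry of \cite{thesis} is the case
\be
\label{classical}
f_i(\sigma) = \lambda_i \sigma^{3/2}, \qquad \alpha_i = 0,
\ee
which we call \emph{classical}; we write $\lambda = \lambda_s$. We keep $f_i$
general in order to include corrections localised on the small cycles. The
$\alpha_i$ describe the one-loop redefinitions of \cite{ConlonPedro}.

By $V$ we always mean the full F-term potential of (\ref{K}) and (\ref{W}). It is
computed in the Appendix, and depends on the large moduli only through $\V_b$. Its
leading part at large volume is
\be
\label{V3}
V_3 = \frac{|W_0|^2}{\V^3}\left[ \sum_i \frac{g_i^2}{2f_i''}\,|Y_i-1|^2
 + \frac32 \Big( \frac{\hx}{2} - \sum_i \tilde f_i \Big) \right],
\qquad Y_i = \frac{2\V\, W_i}{g_i W_0},
\ee
where $W_i = \partial W/\partial T_i$ and
\be
g_i = f_i' + 3\alpha_i f_i'', \qquad
\tilde f_i = f_i + 4\alpha_i f_i' + 3\alpha_i^2 f_i'' .
\ee
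For one classical blow-up, expanding the square gives the familiar three terms,
\be
\label{threeterm}
V_3 = \frac{8\sqrt{\tau_s}\,|W_s|^2}{3\lambda \V}
 - \frac{4\tau_s \re (W_s \bar W_0)}{\V^2} + \frac{3\hx |W_0|^2}{4\V^3}.
\ee

\section{De Sitter Minima in the Large Volume Limit}
\label{secMain}

\subsection{General Analysis}
\label{secGen}

We shall show that, in suitable coordinates, $V$ converges together with its
first two derivatives to a simple function. We then find the minima of that
function exactly.

\subsubsection*{The limit}

Let $T_s^0$ be a zero of $W_s$, so that
$aAe^{-aT_s^0} + bBe^{-bT_s^0} = 0$. With $\gamma = b/a$ and $z = a(T_s - T_s^0)$
we have
\be
\label{G}
W_s = -(b-a)Ae^{-aT_s^0}\, G(z), \qquad G(z) = \frac{e^{-z} - e^{-\gamma z}}{\gamma-1}.
\ee
The function $G$ extends smoothly to $\gamma = 1$, where it equals $ze^{-z}$. We
introduce a reference volume $\V_0>0$, a phase $\varphi$ and reference values
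$T_j^0$ through
\be
\label{ref}
\V_0\, e^{i\varphi} = -\frac{g_s^{(0)}\, W_0\, e^{aT_s^0}}{2(b-a)A}, \qquad
\V_0 = -\frac{g_j^{(0)}\, W_0\, e^{a_jT_j^0}}{2a_jA_j}.
\ee
A superscript $(0)$ means that a function is evaluated at
$\sigma_i^0 = \tau_i^0 - \alpha_i\ln\V_0$. In particular $g_s^{(0)}$ is the
function $g_i$ for $i=s$, and should not be confused with the string coupling.
One may also choose the reference point freely and read these equations as fixing
$A$, $B$ and $A_j$. Finally we define
\be
\label{hL}
h_i = \frac{f_i'(\sigma_i^0)}{a_i}, \qquad
L_i = \frac{a_i f_i'(\sigma_i^0)}{2f_i''(\sigma_i^0)}, \qquad
\rho = \frac{1}{h}\Big( \frac{\hx}{2} - \sum_i \tilde f_i^{(0)} \Big),
\ee
with $h = h_s$ and $L = \max_i L_i$. Classically $L_i = a_i\tau_i^0$ and
$h = 3\lambda\sqrt{\tau_s^0}/2a$.

By a large volume limit we mean a sequence of models with the following properties.
\begin{enumerate}
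\item[(i)] The quantities $\gamma$, $\varphi$, $\rho$ and $a_i\alpha_i$ converge,
and each $h_j/h$ converges to a positive number. We use the same symbols for the
limits.
\item[(ii)] The $f_i$ vary slowly on the scale $1/a_i$. Precisely, $f_i'$ and
$f_i''$ are positive, and the functions
\[
\frac{f_i'(\sigma_i^0 + x/a_i)}{f_i'(\sigma_i^0)}, \qquad
\frac{f_i''(\sigma_i^0 + x/a_i)}{f_i''(\sigma_i^0)}
\]
tend to $1$ in $C^2$ on bounded intervals of $x$.
\item[(iii)] $hL^2/\V_0 \to 0$.
\end{enumerate}
The first function in (ii) has derivative $1/2L_i$ at $x=0$, so (ii) implies
$L_i\to\infty$. In the classical case (ii) says just that $a_i\tau_i^0\to\infty$.
Condition (iii) is very weak, because $\V_0$ is exponential in $a\tau_s^0$. We give
examples of such sequences in section \ref{secPar}.

\subsubsection*{Convergence of the potential}

We use the coordinates $\ell = \ln(\V_0/\V_b)$, $z_s = z$ and
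$z_j = a_j(T_j - T_j^0)$. Below, $o(1)$ denotes a function that tends to zero in
$C^2$ on bounded sets. We have exactly
\be
a_i(\sigma_i - \sigma_i^0) = x_i \equiv \re z_i + a_i\alpha_i\,\ell .
\ee
By (i) and (ii),
\[
\tilde f_i = \tilde f_i^{(0)} + h_i\,(x_i + o(1)), \qquad
g_i = g_i^{(0)}(1+o(1)), \qquad \frac{g_i^2}{f_i''} = 2L_ih_i\,(1+o(1)).
\]
Since $\rho$ is bounded, $\V - \V_b = \Ord(h)$ and so
$\V = \V_0e^{-\ell}(1+o(1))$. Equations (\ref{G}) and (\ref{ref}) then show that
the functions $w_i = g_i (Y_i-1)/\sqrt{2L_ih_if_i''}$ satisfy
\be
\label{w}
w_s = e^{-\ell - i\varphi}\,G(z) - 1 + o(1), \qquad w_j = e^{-\ell - z_j} - 1 + o(1).
\ee
We measure energies in units of $V_0 = 3h|W_0|^2/2\V_0^3$. The Appendix shows that
$(V - V_3)/V_0$ is $\Ord(hL^2/\V_0)$ in $C^2$, which tends to zero by (iii). Therefore
\be
\label{Vscaled}
\frac{V}{V_0} = e^{3\ell}(1+o(1))\left[ \sum_i |Z_i|^2 + \rho
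 - \sum_i \frac{h_i}{h}\,x_i + o(1) \right],
\qquad Z_i = \sqrt{\frac{2L_ih_i}{3h}}\; w_i .
\ee
The factors multiplying $w_i$ diverge, so the potential has a narrow valley. By
(\ref{w}) the valley lies at $z_j = -\ell$ and $z = z(\ell)$, where
\be
\label{valley}
G(z(\ell)) = e^{\ell + i\varphi}.
\ee

Take a point of the valley at which $G'\neq 0$. By (\ref{w}) and the inverse
function theorem, $(\ell, w_i)$ are coordinates on a fixed neighbourhood of this
point for all late members of the sequence, and the inverse coordinate maps
converge in $C^2$. Now pass to the coordinates $(\ell, Z_i)$. For bounded $Z_i$
the $w_i$ tend to zero, and each $Z_i$ derivative brings a factor that also tends
to zero. Any function which converges in $C^2$ in the coordinates $(\ell,w_i)$
therefore converges in $C^2$, in the coordinates $(\ell,Z_i)$, to the restriction
of its limit to the valley. Applying this to (\ref{Vscaled}) gives
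\be
\label{U}
\frac{V}{V_0} \;\longrightarrow\;
U = e^{3\ell}\left[ \sum_i |Z_i|^2 + \rho - H(\ell) \right]
\qquad \textrm{in } C^2,
\ee
where
\be
\label{kappa}
H(\ell) = \re z(\ell) - \kappa\,\ell, \qquad
\kappa = \sum_j \frac{h_j}{h}\,(1 - a_j\alpha_j) - a\alpha_s .
\ee
The other blow-ups and the redefinitions enter only through the number $\kappa$.
For one classical blow-up, $\kappa = 0$.

\subsubsection*{The minima}

The valley is best described by its complex velocity,
\be
v = \mu + i\eta \equiv \frac{dz}{d\ell} = \frac{G}{G'}.
\ee
As $G'' + (1+\gamma)G' + \gamma G = 0$, we have
$dv/dz = 1 - GG''/G'^2 = (1+v)(1+\gamma v)$, and so
\be
\label{Q}
\frac{dv}{d\ell} = Q(v) \equiv v(1+v)(1+\gamma v).
\ee
Every non-real $v$ occurs on some valley. To see this, define on the upper or
lower half plane
\be
\label{Phi}
\hat z(v) = \int_0^v \frac{dv'}{(1+v')(1+\gamma v')}, \qquad
\Phi(v) = \ln\frac{v}{1+\gamma v} - \hat z(v),
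\ee
with the principal logarithm. Then $e^{-(\gamma-1)\hat z} = (1+v)/(1+\gamma v)$,
and substitution in (\ref{G}) gives
\be
G(\hat z) = \frac{v\,e^{-\hat z}}{1+\gamma v} = e^{\Phi}, \qquad
G'(\hat z) = \frac{e^{-\hat z}}{1+\gamma v} \neq 0, \qquad \Phi' = \frac1Q .
\ee
These formulae also hold at $\gamma=1$, by continuity. Thus $\hat z(v)$ lies on a
valley with $\varphi = \im\Phi(v)$, at $\ell = \re\Phi(v)$, and the velocity there
is $v$.

From (\ref{kappa}) and (\ref{Q}), $H' = \mu-\kappa$ and $H'' = \re Q$. The function
$U$ is stationary when $Z_i = 0$ and $\rho = H + H'/3$. At such a point its Hessian
is diagonal, it is positive in the $Z_i$ directions, and
\be
U = \tfrac13\, e^{3\ell}(\mu - \kappa), \qquad
\partial_\ell^2 U = -e^{3\ell}(H'' + 3H') = e^{3\ell} D,
\ee
where
\be
\label{D}
D(v) = (1+\gamma+3\gamma\mu)\,\eta^2 - \mu(1+\mu)(1+\gamma\mu) - 3(\mu-\kappa).
\ee
A nondegenerate minimum survives any perturbation that is small in $C^2$. We have
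therefore proved our main result.

\medskip
\noindent\textbf{Theorem.} \emph{Let $v = \mu + i\eta$ satisfy $\eta \neq 0$ and
$D(v)>0$. Consider a large volume limit (i)--(iii) in which}
\be
\label{params}
\varphi \to \im\Phi(v), \qquad
\rho \to \re \hat z(v) - \kappa\, \re\Phi(v) + \tfrac13(\mu-\kappa).
\ee
\emph{For all but finitely many members of the sequence, the full F-term potential
has a local minimum, nondegenerate in the volume and in the real and imaginary
parts of every blow-up modulus, at which}
\be
\label{result}
\frac{\V}{\V_0} \to e^{-\re\Phi(v)}, \qquad a(T_s - T_s^0) \to \hat z(v), \qquad
V = \frac{h\,|W_0|^2}{2\,\V^3}\,\big(\mu - \kappa + o(1)\big).
\ee
\emph{The minimum is de Sitter if $\mu>\kappa$. For every $\gamma \geq 1$ and every
real $\kappa$, this happens on a nonempty open set of $v$.}
\medskip

For the last statement, take any $\mu > \max(\kappa,0)$ and then $|\eta|$ large.
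The only positive term in (\ref{D}) is then the one containing $\eta^2$. It is the
motion of the axion along the valley that makes these vacua stable.

\subsection{The Range of Parameters}
\label{secPar}

Equation (\ref{params}) gives the parameters in terms of the solution. We now ask
which phases and couplings lead to a de Sitter minimum, taking $\kappa \geq 0$.
This includes every classical model.

The Minkowski points are $v = \kappa + i\eta$. By (\ref{D}) they are stable for
$|\eta| > \eta_c$, where
\be
\eta_c^2 = \frac{\kappa(1+\kappa)(1+\gamma\kappa)}{1+\gamma+3\gamma\kappa}.
\ee
On this line $D = -\re Q$, so for $\eta>\eta_c$
\be
\frac{d\varphi}{d\eta} = \re \frac1Q = -\frac{D}{|Q|^2} < 0 .
\ee
As $\eta\to\infty$, $\Phi$ tends to a real constant and $\varphi \to 0$. Hence every
phase with
\be
\label{phaserange}
0 < |\varphi| < \varphi_c \equiv \lim_{\eta \downarrow \eta_c} \im\Phi(\kappa + i\eta)
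\ee
has a stable Minkowski point; negative $\varphi$ follows by complex conjugation.
For $\kappa = 0$ we have $\eta_c = 0$, and $\Phi \simeq \ln v$ near $v=0$ gives
\be
\varphi_c = \frac{\pi}{2}
\ee
for all $\gamma$.

Fix such a phase, and let $\rho_M$ be the value of $\rho$ at its Minkowski point.
Along the family of stationary points, $d\rho/d\ell = H' + H''/3 = -D/3$. At the
Minkowski point we also have $d\mu/d\ell = -D$, and so $d\mu/d\rho = 3$ there. The
minimum is therefore de Sitter on an interval
\be
\label{window}
\rho_M < \rho < \rho_M + \Delta,
\ee
where $\Delta>0$ depends only on $\gamma$, $\kappa$ and $\varphi$. It is AdS just
below $\rho_M$. The convergence in (\ref{U}) is uniform for bounded $\rho$, so by
continuity the full potential also has an exactly Minkowski minimum at some
$\rho$ near $\rho_M$.

Let us spell this out for one classical blow-up, with $a = 2\pi/N_a$ and
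$b = 2\pi/N_b$.

\emph{The phase needs no tuning.} The zeros of $W_s$ are
$T_s^0 + 2\pi i n/(b-a)$, $n \in \mathbb{Z}$. By (\ref{ref}), moving between them
shifts $\varphi$ by the multiples of $2\pi/d$, where
$d = (N_a-N_b)/\gcd(N_a,N_b)$. If $d=1$, half of all phases of $W_0$ satisfy
(\ref{phaserange}). If $d\geq 2$, all but finitely many phases satisfy it at some
zero. If $d \geq 5$ every phase does, and so even real $W_0$, $A$ and $B$ will serve.

\emph{The coupling must lie in a window of logarithmic width.} Boundedness of
$\rho$ means $\hx = 2\lambda(\tau_s^0)^{3/2} + \Ord(h)$. This requires $\chi<0$, and
gives
\be
\V \sim \frac{\lambda \sqrt{\tau_s}\,|W_0|}{(b-a)|A|}\, e^{a\tau_s}, \qquad
\tau_s \simeq \frac{1}{g_s}\Big(\frac{\xi}{2\lambda}\Big)^{2/3},
\ee
as in the AdS vacuum of \cite{thesis}. At fixed $A$, $B$ and $W_0$, the interval
(\ref{window}) corresponds to $\delta g_s/g_s \simeq \Delta/a\tau_s$, which is of
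order $1/\ln\V$.

\emph{The volume is exponentially large at fixed $|W_0|$.} The zero lies at
$(b-a)\tau_s^0 = \ln|bB/aA|$, and there are two natural ways to make this large. One
may fix the ranks and $|A|$, and let $|B/A|$ grow. Or one may fix $|B|>|A|$ and
take $N_a = N_b+1$ large, so that $\gamma \to 1$. In both cases
\be
\label{growth}
e^{a\tau_s^0} = \left| \frac{N_aB}{N_bA} \right|^{N_b/(N_a-N_b)}
\ee
and $h$ is bounded by a power of $a\tau_s^0$, so (ii) and (iii) hold. Condition (i)
is met by choosing $g_s$ and $\arg W_0$. In the second case $W_0$, $A$ and $B$ are
all of order one and the volume is exponential in the rank. Further classical
blow-ups can be added to either sequence. With $a_j/a$ and $A_j$ fixed,
(\ref{ref}) gives $a_j\tau_j^0/a\tau_s^0 \to 1$, and so
$\kappa = \sum_j (\lambda_j/\lambda)(a/a_j)^{3/2}$.

\subsection{Explicit Calculations for $\CY$}
\label{secExp}

For one classical blow-up the potential (\ref{threeterm}) can be treated exactly,
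with no expansion in $1/a\tau_s$. This gives an independent check of the theorem,
and shows that the minima occur at moderate values of the parameters. We drop the
index on $T_s$, $\tau_s$ and $Y_s$.

At a given point with $W_s\neq0$, define
\be
Y = \frac{4\V\,W_s}{3\lambda\sqrt\tau\, W_0}, \qquad c = \frac{\hx}{2\lambda\tau^{3/2}},
\qquad p = \tau\,\partial_T \ln W_s, \qquad k = \tau^2\,\partial_T^2 \ln W_s .
\ee
Now displace the fields by $\V \to \V e^{-\ell}$ and $T \to T + \tau\zeta$, with
$\zeta = t + i\vartheta$. Then $\ln W_s$ changes by
$\psi = p\zeta + \frac12 k\zeta^2 + \ldots$, and $V_3$ becomes
$\frac32\lambda\tau^{3/2}|W_0|^2\V^{-3}E$, where
\be
\label{E}
E = |Y|^2 \sqrt{1+t}\; e^{\ell + 2\re\psi}
 - 2(1+t)\,e^{2\ell}\,\re\big(Ye^{\psi}\big) + c\,e^{3\ell}.
\ee
Stationarity in $\ell$ and in $\zeta$ requires
\be
\label{stat}
3c = 4\re Y - |Y|^2, \qquad p\,\big(|Y|^2 - Y\big) = \re Y - \tfrac14|Y|^2 .
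\ee
For $\hx\neq0$ it follows that
$E = \frac23(|Y|^2 - \re Y) = \frac{c}{2}\,\re(1/p)$. For any superpotential, the
energy of a stationary point is therefore
\be
\label{energy}
V_3 = \frac{3\hx\,|W_0|^2}{8\,\tau\V^3}\; \re\frac{W_s}{W_{ss}} .
\ee

Minkowski points thus have $p = iP$ with $P$ real. Writing $y = 3/4P$, the
solution of (\ref{stat}) is
\be
\label{Mink}
Y = \frac{1+iy}{1+y^2}, \qquad c = \frac{1}{1+y^2}.
\ee
With $u = \re\psi - \ell$, equation (\ref{E}) then reads
\[
\frac{E}{c\,e^{3\ell}} = \sqrt{1+t}\;e^{2u}
 - 2(1+t)\,e^{u}\big(\cos \im\psi - y\sin\im\psi\big) + 1 .
\]
The constant and linear terms cancel, because $2y\,\im\psi = \frac32 t
+ y\,\im(k\zeta^2)+\ldots$, and the quadratic terms are
\be
\label{E2}
\frac{E}{c} = \Big(\ell + P\vartheta - \frac t4\Big)^2
 + \Big(P^2 + \frac{21}{16}\Big)t^2 + y\,\im(k\zeta^2) + \ldots
\ee
For the racetrack, $W_{sss} + (a+b)W_{ss} + abW_s = 0$, and so
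\be
\label{kp}
k = -(p+a\tau)(p+b\tau).
\ee
The simplest choice is $P = \sqrt{ab}\,\tau$. Then $k = -i(a+b)\tau P$, and
(\ref{E2}) becomes a sum of squares,
\be
\label{squares}
\Big(\ell + P\vartheta - \frac t4\Big)^2
 + \left[\Big(a\tau - \frac34\Big)\Big(b\tau - \frac34\Big) + \frac34\right]t^2
 + \frac34(a+b)\tau\,\vartheta^2 .
\ee
This is positive definite whenever $a\tau \geq 3/4$.

It remains to solve $p = i\sqrt{ab}\,\tau$ and (\ref{Mink}) for the parameters. The
result is
\begin{align}
\label{sol1}
\frac BA &= -\frac ab\;\frac{a + i\sqrt{ab}}{b + i\sqrt{ab}}\; e^{(b-a)T}, \qquad
\hx = \frac{2\lambda\tau^{3/2}}{1+y^2}, \qquad y = \frac{3}{4\sqrt{ab}\,\tau}, \\
\label{sol2}
\V &= -\frac{3\lambda\sqrt\tau}{4}\;\frac{b + i\sqrt{ab}}{a(b-a)(1-iy)}\;
\frac{W_0}{A}\;e^{aT},
\end{align}
where the phase of $W_0$ is such that $\V>0$. For any $a<b$, any $\tau\geq 3/4a$
and any $|W_0|$, these equations give a nondegenerate Minkowski minimum of
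(\ref{threeterm}). The minimum persists when the parameters are varied, and its
energy changes with $\hx$ at the rate $3|W_0|^2/4\V^3>0$. A slightly smaller
$g_s$ therefore makes it de Sitter.

At large $\tau$ this family is the case $v = -i/\sqrt\gamma$ of the theorem, for
which $D = (1+\gamma)/\gamma$. Minimising (\ref{squares}) over $t$ and $\vartheta$
leaves $3D\ell^2/4a\tau$ at leading order, in agreement with (\ref{U}).

For $\CY$ we use the values $\lambda = 1/9\sqrt2$ and $\xi = 1.31$ of
\cite{thesis}. As an illustration take $a = 2\pi/9$, $b = 2\pi/8$ and $\tau = 40$.
Equations (\ref{sol1}) and (\ref{sol2}) give
\be
\label{numbers}
g_s \approx 0.103, \qquad \left|\frac BA\right| \approx 27.5, \qquad
\V \approx 8.9\times10^{12}\,\left|\frac{W_0}{A}\right| .
\ee
For $|W_0| \sim |A|$, the terms by which $V$ differs from $V_3$ are of relative order
$\hx/\V \sim 10^{-11}$.

\section{A No-Go Theorem for Simpler Models}
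\label{secNoGo}

We have used a negative Euler number, a second condensate and a relative phase. We
now show that none of these can be removed. We work with the classical $V_3$, and
make no expansion in $1/a\tau$.

First, the volume dependence is $c_1e^{\ell} + c_2e^{2\ell} + c_3e^{3\ell}$, with
$c_1\geq0$ and $c_3$ a positive multiple of $\hx$. If $\ell=0$ is stationary, the
second derivative there is $3c_3 - c_1$. A nondegenerate minimum therefore needs
$\hx>0$, as is familiar from the AdS case. We assume this from now on.

Next, suppose that each blow-up carries a single exponential, with
$a_i\tau_i>1$. The second equation of (\ref{stat}) holds for each blow-up
separately, with $p_i = -a_i\tau_i$. Its nonzero solution is
\[
Y_i = \frac{a_i\tau_i - 1}{a_i\tau_i - 1/4},
\]
which lies between $0$ and $1$. Eliminating $\hx$ with the volume equation gives
\be
V_3 = \frac{|W_0|^2}{\V^3}\sum_i \lambda_i\tau_i^{3/2}\,Y_i\,(Y_i-1) < 0 .
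\ee
Every stationary point is then AdS.

Finally, take one blow-up with two condensates and $(a+b)\tau \geq 1$. Consider a
stationary point with $V_3\geq0$ at which $Ae^{-aT}/Be^{-bT}$ is real. As $\hx>0$,
stationarity in the volume excludes $W_s = 0$, and (\ref{stat}) excludes $p=0$.
Since $p$ is real, (\ref{energy}) gives $p>0$. By (\ref{stat}), $Y$ is then real, with
$Y(4-Y) = 3c>0$ and $Y(Y-1) = 3c/4p>0$. Hence
\be
1<Y<4, \qquad 4 - Y = 4p\,(Y-1).
\ee
Put $m = 2p + \frac12$, so that $Ym = 2(1+p)$. The second derivatives of (\ref{E})
are
\[
E_{\ell\ell} = 2Y(2-Y), \qquad E_{\ell t} = -mY^2, \qquad
E_{tt} = \tfrac12m^2Y^2(2-Y) + 2Y(Y-1)(k+p).
\]
If $Y>2$ the volume direction is tachyonic. Otherwise we use
\be
E_{\ell\ell}E_{tt} - E_{\ell t}^2
 = Y^2(Y-1)\Big[\,4(2-Y)(k+p) - m^2Y(4-Y)\Big].
\ee
By (\ref{kp}), $k+p<0$. The determinant is therefore negative for $1<Y\leq2$, and
there is again a tachyon.

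We conclude that \emph{if the two condensates have a real ratio, no stationary
point of (\ref{threeterm}) with non-negative energy is a minimum}. In particular, a
search with real parameters and $\im T_s = 0$ cannot find the vacua of section
\ref{secMain}.

\section{Moduli Spectroscopy}

We give the masses for the classical two-modulus model, at leading order in the
large volume limit. The gravitino mass is $m_{3/2} = |W_0|/\V$. As $W \neq 0$,
supersymmetry is broken whenever $V \geq 0$. The metric (\ref{metric}) gives the
kinetic terms
\be
\tfrac13(\partial\ell)^2 + \frac{f_s''}{2\V}\,|\partial T_s|^2,
\ee
up to mixings of relative order $(\hx/\V)^{1/2}$.

The two heavy modes displace $T_s$ at fixed volume, so that
$\delta Y_s = a\,\delta T_s/v$. Their mass follows from the first term of
(\ref{V3}). The light mode runs along the valley, and has
$m^2 = \frac32V_0\,\partial_\ell^2U$. We obtain
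\be
\label{masses}
m_{\tau_s} = m_{\theta_s} = \frac{2a\tau_s}{|v|}\,m_{3/2}, \qquad
m_\V^2 = \frac{27\lambda\sqrt{\tau_s}}{8a\V}\,D\,m_{3/2}^2, \qquad
V = \frac{3\lambda\sqrt{\tau_s}}{4a\V}\,\mu\,m_{3/2}^2 .
\ee
The axion of the large cycle is massless in this approximation, as it is in the
AdS vacuum.

A single condensate corresponds to $v=-1$, where $D = 3$. In that case
(\ref{masses}) reproduces $m_{\tau_s} \simeq 2a\tau_s m_{3/2}$ \cite{thesis}, and
also the known volume mass and vacuum energy of the AdS minimum (see for example
section 2.1 of \cite{Junghans2}, with the uplift set to zero). The de Sitter vacua
therefore have the same hierarchy of scales as the original scenario, with
different coefficients of order one.

\section{On the Validity of the Construction}

The vacuum energy (\ref{result}) is smaller than the separate terms of
(\ref{threeterm}) by a factor of order $1/a\tau_s$. As stressed in
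\cite{Junghans1}, this cancellation makes the LVS sensitive to corrections that
look subleading. The theorem covers three kinds of correction.

\begin{enumerate}
\item Corrections to $\K$ of the form $F(\tau_i)/\V$, such as the small-cycle loop
corrections of \cite{BHP}, change the functions $f_i$. They need not be small or
even known. Provided (ii) holds, they move the window in $g_s$ but leave the
form of (\ref{U}) unchanged.
\item Logarithmic redefinitions shift $\rho$ and $\kappa$. We have seen that de
Sitter minima exist for every $\kappa$.
\item Suppose there is one large modulus, and let $\delta V$ be any extra term
with $\delta V/V_0 \to 0$ in $C^2$. It is absorbed in the $o(1)$ of
(\ref{Vscaled}). Along the sequences of section \ref{secPar} this includes every
term of order $\V^{-3-\epsilon}$, $\epsilon>0$, multiplied by powers of $\ln\V$.
Examples are the bulk loop corrections, of order $\V^{-10/3}$ \cite{CCQ}, and the
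$F^4$ terms, of order $\V^{-11/3}$ \cite{CLW}.
\end{enumerate}

We should be equally clear about what has not been shown. We have not constructed a
string compactification with these parameters. The dilaton and complex structure
moduli were held fixed, relying on the usual decoupling at large volume
\cite{thesis,Gallego}. On a given manifold the fluxes allow only discrete values of
$g_s$ and $W_0$, and the gauge ranks are bounded, so the limit of section
\ref{secGen} is a limit of effective theories. A vacuum energy far below the scale
$V_0$ still requires tuning $\rho$ close to $\rho_M$. If there are several large
moduli, those transverse to the volume remain flat, as in \cite{CCQ}. The minima
are local, and we have not computed their decay rates.

The one assumption beyond those of \cite{thesis} is the second condensate on the
small cycle, and the ranks used in (\ref{numbers}) are only illustrative. There is
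a plausible local origin for it. On a del Pezzo surface, worldvolume flux along a
root of the Picard lattice can break the gauge group of a D7 stack to a product
without creating charged zero modes \cite{BHV}. Such flux also shifts the gauge
kinetic functions by multiples of the dilaton, which would give a ratio $|B/A|$ of
the required form $e^{\mathrm{const}/g_s}$. We have not embedded this in an
orientifold with cancelled tadpoles.

\section{Comparison with Other De Sitter Vacua}

\begin{enumerate}
\item In the uplifted LVS of \cite{thesis} one adds a term $\epsilon/\V^n$ with
$n<3$. Up to logarithms, $\epsilon$ must be of order $\V^{n-3}$. Here there is no
such coefficient, since all terms in the potential are automatically of order
$\V^{-3}$. The bounds on the volume in \cite{GHSV,Junghans2} come from the
difficulty of making $\epsilon$ small, and so do not apply.

\item In K\"ahler uplifting with one condensate of rank $N$, stability restricts
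the exponent on the large cycle to $2.5 \leq a\tau_b \lesssim 3.11$ \cite{RW,STW},
so $\V \propto N^{3/2}$. A racetrack on the large cycle removes this bound, but then
$\hx W_0/A$ must be exponentially small in $\V^{2/3}$ \cite{STW}. The example of
\cite{STW}, with ranks $15$ and $14$, has $\V = 785$ in their normalisation, which
may be compared with (\ref{numbers}). The K\"ahler uplifted de Sitter minima in the
recent numerical survey \cite{coexist} also lie at small volume.

\item The vacua of \cite{RS,BRSV} have exponentially large volume, and need
$h^{1,1}_+ \geq 3$ and a magnetised brane whose D-term relates two small cycles. Ours
need no D-term and exist for $h^{1,1}_+=2$, the smallest value for which there is a
large volume scenario at all.
\end{enumerate}

\section{Conclusions}

The negative vacuum energy of the large volume scenario comes from using one
exponential for each small cycle. With two exponentials on one cycle, and the same
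K\"ahler potential, there are Minkowski and de Sitter minima at exponentially large
volume. They occupy an open region of parameter space, given in the large volume
limit by (\ref{params}) with $D>0$ and $\mu>\kappa$. They keep the mass hierarchies
of the original scenario, and survive local corrections to the K\"ahler potential
and logarithmic redefinitions of the moduli. The main open problem is to find a
global orientifold with a product gauge group on a del Pezzo divisor, together with
fluxes that place $g_s$ in the window (\ref{window}).

\appendix
\section{The Full F-term Potential}

Here we derive (\ref{V3}) and bound the remainder. Let $M$ be the Hessian of $\V$
with respect to all the four-cycle moduli $\tau_I$, large and small. For one-forms
$\omega$ and $\omega'$ write
$\langle\omega,\omega'\rangle = \omega_I (M^{-1})^{IJ}\omega'_J$, and define
\[
dW = \sum_i W_i\,d\tau_i, \qquad n^I = (M^{-1})^{IJ}\V_J, \qquad
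q = \langle d\V, dW\rangle, \qquad \varepsilon = \langle d\V,d\V\rangle - 3\V,
\]
where $\V_I = \partial \V/\partial\tau_I$. From $\K = -2\ln\V$ we have
$\K_I = -\V_I/\V$ and
\be
\label{metric}
\K_{I\bar J} = \frac{\V_I\V_J}{2\V^2} - \frac{M_{IJ}}{2\V}, \qquad
\K^{I\bar J} = -2\V\,(M^{-1})^{IJ} + \frac{2\V\,n^In^J}{2\V+\varepsilon}.
\ee
It follows that $\K^{I\bar J}\K_{\bar J} = -2\V n^I/(2\V+\varepsilon)$ and
$\K^{I\bar J}\K_I\K_{\bar J} - 3 = -\varepsilon/(2\V+\varepsilon)$. The potential
$V = e^{\K}(\K^{I\bar J}D_IWD_{\bar J}\bar W - 3|W|^2)$ is therefore given by
\be
\label{exact}
\V^2\,V = -2\V\,\langle dW,d\bar W\rangle
 + \frac{2\V\big(|q|^2 - 2\re(q\bar W)\big) - \varepsilon|W|^2}{2\V+\varepsilon}.
\ee

To evaluate the brackets, let $M_b$ be the Hessian of $\V_b$ and put
$\nu = \sum_i\alpha_if_i'/\V_b$. Differentiating (\ref{K}) gives
\be
d\V = d\V_b - \sum_i f_i'\,d\sigma_i, \qquad
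M = (1+\nu)M_b - \frac{\nu}{\V_b}\,d\V_b^2 - \sum_i f_i''\,d\sigma_i^2 .
\ee
Thus $M$ is block diagonal in the basis formed by the $d\sigma_i$ and the
differentials of the large moduli. By homogeneity $d\V_b$ has norm $3\V_b$ with
respect to $M_b^{-1}$, and so
\[
\langle d\V_b,d\V_b\rangle = \frac{3\V_b}{1-2\nu}, \qquad
\langle d\V_b,d\sigma_i\rangle = 0, \qquad
\langle d\sigma_i,d\sigma_j\rangle = -\frac{\delta_{ij}}{f_i''}.
\]
For small $\nu$, $M$ has signature $(+,-,\ldots,-)$, and the metric
(\ref{metric}) is then positive definite as long as $2\V+\varepsilon>0$. Using
$d\tau_i = d\sigma_i + \alpha_i\,d\V_b/\V_b$ and writing
$W_\alpha = \sum_i\alpha_iW_i$, we find
\begin{align}
\langle dW,d\bar W\rangle &= -\sum_i\frac{|W_i|^2}{f_i''} + \frac{3|W_\alpha|^2}{(1-2\nu)\V_b},
\qquad q = \sum_i\frac{f_i'W_i}{f_i''} + \frac{3W_\alpha}{1-2\nu}, \nonumber\\
\label{brackets}
\varepsilon &= \sum_i\left(3f_i - \frac{f_i'^2}{f_i''} + \frac{6\alpha_if_i'}{1-2\nu}\right) - \frac{3\hx}{2}.
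\end{align}
Equations (\ref{exact}) and (\ref{brackets}) are exact.

Now take the limit of section \ref{secGen}, with $\ell$ and the $z_i$ bounded. By
(\ref{G}) and (\ref{ref}), $W_i/W_0 = \Ord(a_ih/\V_0)$. The two condensates sum to
$(\gamma-1)Ae^{-aT_s^0}\,(G + e^{-\gamma z}/\gamma)$, so that
$W/W_0 - 1 = \Ord(h/\V_0)$, uniformly as $\gamma\to1$. Also
$f_i'/f_i'' = \Ord(L/a_i)$ and $\hx/2 - \sum_if_i = \Ord(h)$. Hence
\[
\frac{q}{W_0} = \Ord\Big(\frac{hL}{\V_0}\Big), \qquad \varepsilon = \Ord(hL), \qquad
\nu,\ \frac{W_\alpha}{W_0} = \Ord\Big(\frac{h}{\V_0}\Big).
\]
By (ii), the same bounds hold for the first two derivatives with respect to $\ell$
and the $z_i$. In (\ref{exact}) we may therefore drop $|q|^2$ and $|W_\alpha|^2$,
set $\nu=0$ and $W=W_0$, and replace $2\V+\varepsilon$ by $2\V$. Each step changes
$V$ by at most $\Ord(h^2L^2|W_0|^2/\V_0^4)$ in $C^2$. What remains is
\[
\frac{1}{\V^3}\left[\sum_i\frac{2\V^2|W_i|^2 - 2\V g_i\,\re(W_i\bar W_0)}{f_i''}
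 - \frac{|W_0|^2}{2}\,\varepsilon\big|_{\nu=0}\right],
\]
and completing the square gives (\ref{V3}). Dividing the error by $V_0$ shows that
$(V-V_3)/V_0 = \Ord(hL^2/\V_0)$ in $C^2$, as claimed.

In the classical case one often inverts the K\"ahler metric before fixing the
dilaton. The resulting potential, equations (2.22) and (2.23) of \cite{AACQS}, has
the same terms as (\ref{exact}), with coefficients changed by factors
$1+\Ord(\hx/\V)$. As $\hx = \Ord(hL)$, it obeys the same bound, and the theorem
holds for it too.

\end{document}
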